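\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\DD}{\mathrm d}
\newcommand{\ii}{\mathrm i}
\newcommand{\sh}{\mathrm t}
\newcommand{\VN}{V\~u Ng\d{o}c}

\title{A short proof of the uniqueness theorem\\
for semitoric integrable systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $(J,H)$ be a semitoric integrable system on a symplectic
$4$-manifold, compact or not. Pelayo and \VN\ proved that five
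invariants determine such a system up to isomorphism. We give a short
proof of their theorem. Apart from the results by which the invariants
are defined, it needs only the local normal form of torus actions and
Whitney's theorem on even functions. In particular, it does not appeal
to the classification of neighborhoods of focus-focus fibers.
\end{abstract}

\section{Introduction}

By the theorems of Atiyah \cite{atiyah}, Guillemin--Sternberg \cite{gs}
and Delzant \cite{delzant}, a compact symplectic toric manifold is
encoded by a convex polytope, the image of its momentum map. Semitoric
systems are four-dimensional integrable systems in which only one of
the two Hamiltonians is required to have a periodic flow. They may have
pinched tori, called focus-focus fibers, and a polygon no longer
describes them. Pelayo and \VN\ \cite{pv} found a complete list of five
invariants, and later determined which lists occur \cite{pv2}. This
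article concerns the first of these two results.

The proof in \cite{pv} identifies the two momentum images, constructs
isomorphisms near each of four kinds of fibers, and glues them. It rests
on \VN's semi-global classification of focus-focus fibers
\cite[Th.~2.1]{vn03}, on normal forms for elliptic singularities
\cite{eliasson,dm,mz}, and on a theorem of Miranda--Zung \cite{mz} about
automorphisms of local models, which is extended for the purpose in an
appendix. The later generalizations by Palmer--Pelayo--Tang \cite{ppt}
and Tang \cite{tang} follow the same scheme, with the semi-global
classification supplied by Pelayo--Tang \cite{pt}.

We keep the three stages, but carry out each of them directly.
\begin{itemize}
\item[(1)] One explicit Hamiltonian flow adjusts Eliasson's coordinates
so that the actions of the two systems agree \emph{exactly} near a
focus-focus value. The identification of the momentum images is then
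visibly smooth.
\item[(2)] The identification of the two Eliasson charts is spread
along the flows. That this is well defined is clear on regular tori,
and follows on the pinched torus by density. All other fibers are
toric and form a single case.
\item[(3)] We glue along chains of sets, first vertically and then
horizontally. A chain has no triple overlaps, so one partition of unity
glues all of it.
\end{itemize}

Several ingredients come from earlier work. Recording the height and
the twisting index in the Taylor series follows \cite{ppt}; see also
\cite{lfvn,ahp}. Removing a flat term by a deformation of the base goes
back to \cite{vn03}. Our Hamiltonian is an infinitesimal version of an
explicit lift in \cite{pt}, where one also finds the restriction to rays
that we use in Lemma~\ref{lem:inv}. Extending a map along the flows is
the method of Duistermaat \cite{duistermaat}, applied to focus-focus
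fibers in \cite{vn03,pt}. Claim~\ref{cl:aut} is a known fact of toric
geometry \cite{delzant,hs,lt,kl}, which we reprove, and our gluing is a
Mayer--Vietoris form of the cohomological approach of
\cite{duistermaat,zung}. Our contribution is to combine these ideas so
that the intermediate theorems listed above are no longer needed.

Section~\ref{sec:systems} fixes the setting.
Sections~\ref{sec:analytic}, \ref{sec:comb} and \ref{sec:geom} recall
the analytic, combinatorial and geometric invariants. The theorem is
stated in Section~\ref{sec:statement} and proved in
Section~\ref{sec:proof}.

\section{Semitoric systems}\label{sec:systems}

We put $\T^2=(\R/2\pi\Z)^2$. A function on a subset of $\R^2$ is
\emph{smooth} if it has local smooth extensions to open sets of $\R^2$,
and it is \emph{flat} at a point if its Taylor series there vanishes.

\begin{definition}
An integrable system $F=(J,H)\colon M\to\R^2$ on a connected symplectic
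$4$-manifold is \emph{semitoric} if $J$ is proper and generates an
effective circle action of period $2\pi$, and all singularities of $F$
are non-degenerate and without hyperbolic blocks.

An \emph{isomorphism} from $(M,F)$ to $(M',F')$ is a symplectomorphism
$\varphi\colon M\to M'$ such that $F'\circ\varphi=(J,g(J,H))$, where
$g(x,y)$ is smooth and $\partial_yg>0$ on $F(M)$.
\end{definition}

By \cite[Prop.~2.9, Th.~3.4, Cor.~5.10]{vn07}, the fibers of $F$ are
connected, the image $B=F(M)$ is closed and its vertical slices are
compact intervals, and the critical values are the boundary points of
$B$ together with finitely many interior points $c_i=(x_i,y_i)$,
$1\le i\le m_f$, the focus-focus values. We work under the conventions
that are built into the invariants of \cite{pv}: the fiber over $c_i$
contains a single critical point $m_i$, and $x_1<\dots<x_{m_f}$.

\begin{remark}
The now standard condition $\partial_yg>0$ (see \cite{ppt}) is implicit
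in the arXiv version of \cite{pv}. It is needed: the Delzant triangle
with vertices $(0,0),(1,0),(2,1)$ and its mirror image in the $x$-axis
have different polygon invariants. Nothing is lost by imposing it.
Indeed, if $\partial_yg(b)=0$ at some $b\in B$, then
$H'\circ\varphi-\partial_xg(b)J$ is constant up to $O(|F-b|^2)$, and
$F'$ has a degenerate singularity. So for an arbitrary smooth $g$, the
map $\varphi$ is an isomorphism onto $(J',H')$ or onto $(J',-H')$.
\end{remark}

\section{Analytic invariants}\label{sec:analytic}

The first invariant is the number $m_f$. For the second, take
coordinates $u=u_1+\ii u_2$, $v=v_1+\ii v_2$ on $\C^2$, with Hamilton's
equations $\dot u_k=\partial K/\partial v_k$,
$\dot v_k=-\partial K/\partial u_k$. The focus-focus model is the map
\[
q=\bar uv=(u_1v_1+u_2v_2)+\ii(u_1v_2-u_2v_1),
\]
whose two components Poisson commute.

\begin{definition}
An \emph{Eliasson chart} at $c_i$ is a pair $(z,\chi)$. Here
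$z=z_1+\ii z_2$ is a coordinate system on $B$ centered at $c_i$, with
$z_2=x-x_i$ and $\partial_yz_1>0$, and $\chi$ is a symplectic embedding
into $M$ of a neighborhood of $0\in\C^2$, with $\chi(0)=m_i$ and
$z\circ F\circ\chi=q$.
\end{definition}

Such charts exist by Eliasson's theorem \cite{eliasson,vnw}; the
normalization of $z$ is the one used in \cite{pv}. Let $\Theta^\tau$,
$\tau\in\R^2$, be the joint Hamiltonian flow of the components of
$z\circ F$. A regular fiber is one orbit of $\Theta$. Its stabilizer is
the \emph{period lattice}, whose elements we regard as covectors
$\tau_1\DD z_1+\tau_2\DD z_2$.

\begin{prop}[{\cite[Prop.~3.1]{vn03}}]\label{prop:periods}
There is a unique smooth germ $S_i(z)$, with $S_i(0)=0$ and
$0\le\partial_2S_i(0)<2\pi$, such that the period lattice over every
small $z\neq0$ is generated by $2\pi\,\DD z_2$ and
$\DD S_i-\Re(\ln z\,\DD z)$.
\end{prop}

The Taylor series $(S_i)^\infty$ at $0$ is the \emph{Taylor series
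invariant}. We check in Lemma~\ref{lem:inv} that it does not depend on
the chart.

\section{Combinatorial invariants}\label{sec:comb}

An \emph{action chart} on an open set $W\subset B$ is a diffeomorphism
$\kappa$ from $W$ onto a subset of $\R^2$ such that $\kappa\circ F$ is
the momentum map of a $\T^2$-action on $F^{-1}(W)$ which has the fibers
as orbits and is free on the regular fibers.

Let $\ell_i$ be the line $x=x_i$. Given signs $\epsilon_i=\pm1$, the
$i$-th \emph{cut} is the set
$\{(x_i,y)\in B\mid\epsilon_i(y-y_i)\ge0\}$. A \emph{straightening map}
with these signs is a homeomorphism $f(x,y)=(x,f^{(2)}(x,y))$ from $B$
onto its image, increasing in $y$, which is an action chart on the
complement of the cuts. Put $\sh_i(x,y)=(x,\,y+\max(x-x_i,0))$.

\begin{theorem}[{\cite[Th.~3.8, Prop.~4.1]{vn07}}]\label{thm:polygon}
For every choice of signs there is a straightening map $f$. It is unique
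up to adding to $f^{(2)}$ a function $kx+b$ with $k\in\Z$, $b\in\R$, and
its image $\Delta$ is a convex polygon, possibly unbounded. The map
$\sh_i^{\epsilon_i}\circ f$ is a straightening map for the signs in
which $\epsilon_i$ is reversed.
\end{theorem}

The \emph{polygon invariant} is the set of the weighted polygons
$(\Delta,(\ell_i),(\epsilon_i))$ given by all straightening maps.

\section{Geometric invariants}\label{sec:geom}

Fix a straightening map $f$. The \emph{height} of $c_i$ is
\[
h_i=f^{(2)}(c_i)-\min\{y\mid(x_i,y)\in\Delta\}.
\]
It does not depend on $f$, since the changes of $f$ in
Theorem~\ref{thm:polygon} act on each vertical line by a translation.

Now fix an Eliasson chart at $c_i$, and set
\[
L(z)=-\Re(z\ln z-z)=z_1-z_1\ln|z|+z_2\arg z,
\]
with $\arg z\in[0,2\pi)$ if $\epsilon_i=1$ and $\arg z\in[\pi,3\pi)$ if
$\epsilon_i=-1$. This function is continuous, and smooth off the cut. On
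a small disc minus the cut, each of $2\pi\,\DD f^{(2)}$ and
$\DD(L+S_i)$ completes $2\pi\,\DD z_2$ to a basis of the period lattice,
and each has positive $\DD z_1$-component. So their difference is
$2\pi k_i\,\DD z_2$ for an integer $k_i$. By continuity, on the whole
disc,
\begin{equation}\label{eq:action}
2\pi f^{(2)}=L(z)+\widetilde S_i(z),\qquad\text{where}\quad
\widetilde S_i=2\pi f^{(2)}(c_i)+2\pi k_iz_2+S_i .
\end{equation}
The integer $k_i$ is the \emph{twisting index} of $f$ at $c_i$. This is
the definition of \cite{pv}, whose privileged Hamiltonian is
$\frac1{2\pi}(L+S_i)\circ z\circ F$. The \emph{twisting index invariant}
is the set of the tuples $(\Delta,(\ell_i),(\epsilon_i),(k_i))$ given by
all straightening maps.\footnote{In \cite{pv} this set and the polygon
invariant are presented as orbits of a group which describes the changes
of $f$. We use the changes of $f$ themselves, and so need no formula for
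the group action. Such a formula must allow for vertical translations
and for the correction to the twisting indices found in \cite{ahp}.}

\begin{lemma}\label{lem:inv}
For fixed $f$, the Taylor series of $\widetilde S_i$ does not depend on
the Eliasson chart. Hence neither do $k_i$ and $(S_i)^\infty$.
\end{lemma}

\begin{proof}
Let $z$ and $\gamma(z)$ be the coordinates of two charts, and let $S$
and $\hat S$ be the corresponding functions $\widetilde S_i$. Then
$L+S=(L+\hat S)\circ\gamma$. Fix a non-real $e\in\C$ and write
$\gamma(re)=rw(r)$, with $w$ smooth for small $r\ge0$. Since $\gamma$
preserves $z_2$, we have $\Im w=\Im e\ne0$, so $L(w(r))$ is smooth too.
From $L(rw)=rL(w)-(\Re w)\,r\ln r$ we get
\[
S(re)-\hat S(rw)=r\big(L(w)-L(e)\big)-(w-e)\,r\ln r .
\]
The last term is smooth up to $r=0$, because all the others are. No
smooth function is asymptotic to a nonzero multiple of $r^n\ln r$, so
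$w-e$ is flat at $r=0$. The displayed identity now gives
$S(re)-\hat S(re)=O(r^N)$ for all $N$. As this holds for every non-real
$e$, the function $S-\hat S$ is flat at $0$.
\end{proof}

\section{Main Theorem: Statement}\label{sec:statement}

\begin{definition}
The \emph{list of invariants} of a semitoric system is made of
\begin{itemize}
\item[(i)] the number $m_f$;
\item[(ii)] the Taylor series $(S_i)^\infty$, $1\le i\le m_f$;
\item[(iii)] the polygon invariant;
\item[(iv)] the heights $h_i$, $1\le i\le m_f$;
\item[(v)] the twisting index invariant.
\end{itemize}
\end{definition}

\begin{theorem}[Pelayo--\VN\ {\cite{pv}}]\label{thm:main}
Semitoric systems $(M,F)$ and $(M',F')$ are isomorphic exactly when
their lists of invariants \textup{(i)--(v)} coincide.
\end{theorem}

\section{Proof of Main Theorem}\label{sec:proof}

Suppose first that $\varphi$ is an isomorphism, so that
$F'\circ\varphi=G\circ F$ with $G(x,y)=(x,g(x,y))$. Then
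$G\colon B\to B'$ is a diffeomorphism, increasing in $y$, which sends
$c_i$ to $c_i'$. If $f'$ is a straightening map and $(z',\chi')$ an
Eliasson chart for $F'$, then $f'\circ G$ and
$(z'\circ G,\varphi^{-1}\circ\chi')$ are such objects for $F$. They give
the same weighted polygon and the same functions $\widetilde S_i$. The
same holds with the two systems exchanged, so by Lemma~\ref{lem:inv} the
lists of invariants coincide.

Conversely, suppose that the lists coincide. By (i) and (v) there are
straightening maps $f$ and $f'$ with the same polygon $\Delta$, lines
$\ell_i$, signs $\epsilon_i$ and twisting indices $k_i$. By (iv),
$f(c_i)=f'(c_i')$. With (ii) and \eqref{eq:action} this shows that
\begin{equation}\label{eq:flat}
\widetilde S_i'-\widetilde S_i\ \text{ is flat at $0$, for every $i$.}
\end{equation}
We construct an isomorphism in three steps.

\medskip\noindent
\emph{Step 1: Reduction to a common base.}

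\begin{claim}\label{cl:flat}
The Eliasson chart of $F$ at $c_i$ can be chosen so that
$\widetilde S_i=\widetilde S_i'$ near $0$.
\end{claim}

\begin{proof}
Start from any chart $(z,\chi)$. Put
$R=\widetilde S_i'-\widetilde S_i$ and, for $0\le t\le1$,
\[
A_t=L+\widetilde S_i+tR,\qquad
a_t=-\frac{R}{\partial_1A_t}
=\frac{R}{\ln|z|-\partial_1(\widetilde S_i+tR)} .
\]
On a small punctured disc the last denominator has absolute value at
least $1$, and each of its derivatives is bounded by a power of $1/|z|$.
By \eqref{eq:flat}, $a_t$ therefore extends smoothly in $(t,z)$ and is
flat at $z=0$. Let $\gamma_t$ be the flow of $a_t\partial_1$. It
preserves $z_2$ and is tangent to the identity at $0$. Off the real axis
we have
$\frac{\DD}{\DD t}(A_t\circ\gamma_t)
=(R+a_t\partial_1A_t)\circ\gamma_t=0$, so by continuity
$A_1\circ\gamma_1=A_0$ near $0$.

To lift $\gamma_t$, consider the Hamiltonian
\[
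K_t(u,v)=-a_t(\bar uv)\ln|u| .
\]
Near the origin every derivative of $a_t(\bar uv)$ is $O(|u|^N)$ for all
$N$, so $K_t$ extends smoothly and is flat along $u=0$. Its flow
$\Gamma_t$ fixes the origin, and hence is defined near it up to time
$1$. Along the flow of $\ln|u|$ we have $\dot u=0$ and
$\dot v=-1/\bar u$, so $\dot q=-1$, while $a_t(q)$ Poisson commutes with
$q$. Thus $\dot q=a_t(q)$ along $\Gamma_t$, that is,
$q\circ\Gamma_t=\gamma_t\circ q$.

It follows that $(\gamma_1\circ z,\ \chi\circ\Gamma_1^{-1})$ is an
Eliasson chart. It has the required property, since
$2\pi f^{(2)}=A_0(z)=A_1(\gamma_1(z))$ and $A_1=L+\widetilde S_i'$.
\end{proof}

Choose the charts in this way, and consider the homeomorphism
$G=f'^{-1}\circ f\colon B\to B'$. It preserves $x$, is increasing in
$y$, and sends cuts to cuts. It is a diffeomorphism, because near each
point it is a composition of two diffeomorphisms:
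\begin{itemize}
\item off the cuts, $G=f'^{-1}\circ f$;
\item near a point of the $i$-th cut other than $c_i$,
$G=(\sh_i^{\epsilon_i}\circ f')^{-1}\circ(\sh_i^{\epsilon_i}\circ f)$;
\item near $c_i$, $G=z'^{-1}\circ z$, by \eqref{eq:action} and
Claim~\ref{cl:flat}.
\end{itemize}
Since $B$ is closed, the second component of $G$ extends to a smooth
function on $\R^2$. Replacing $F$ by the isomorphic system $G\circ F$,
we may thus assume that
\[
B=B',\qquad f=f',\qquad\text{and}\quad z=z',\ \ S_i=S_i'
\ \text{ near each }c_i .
\]
Call an open set $U\subset B$ \emph{good} if there is a
symplectomorphism $\phi\colon F^{-1}(U)\to F'^{-1}(U)$ with
$F'\circ\phi=F$. Open subsets and disjoint unions of good sets are good.
It remains to prove that $B$ is good.

\medskip\noindent
\emph{Step 2: Local isomorphisms.}
Let $\mu_0(w)=\frac12(|w_1|^2,|w_2|^2)$ be the momentum map of the
standard action of $\T^2$ on $\C^2$, and let $Q=[0,\infty)^2$ be its
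image. We use the local normal form of torus actions in the following
form.

\begin{prop}[{\cite[Lemma~2.5]{delzant}, \cite[App.~B]{kl}}]
\label{prop:toric}
Let $\kappa$ be an action chart near $b\in B$. There is an integral
affine map $\beta\in\mathrm{GL}(2,\Z)\ltimes\R^2$ such that
$\beta\circ\kappa$ sends a neighborhood $W$ of $b$ onto an open subset
of $Q$. For any such $\beta$, and $W$ small enough, there is a
symplectomorphism $F^{-1}(W)\to\mu_0^{-1}(\beta\kappa(W))$ which carries
$\beta\circ\kappa\circ F$ to $\mu_0$.
\end{prop}

(The normal form depends only on the stabilizer and the isotropy weights
of the orbit, which are read off from the shape of $\kappa(W)$. Each
factor $T^*S^1$ of the usual model is placed in $\C\setminus\{0\}$ by
polar coordinates.)

\begin{claim}\label{cl:local}
Every point $b\in B$ has a good neighborhood.
\end{claim}

\begin{proof}
\emph{Case (a): $b$ is not a focus-focus value.} Either $f$ or one of
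the maps $\sh_i^{\epsilon_i}\circ f$ is an action chart near $b$ for
both systems. Apply Proposition~\ref{prop:toric} to both with the same
$\beta$.

\emph{Case (b): $b=c_i$.} Take a small polydisc
$D=\{|u|,|v|<\delta\}$ and put
\[
N=\chi(D),\quad N'=\chi'(D),\quad U=\{|z|<\delta^2\},\quad
\phi=\chi'\circ\chi^{-1}\colon N\to N' .
\]
Then $\phi$ is symplectic and $F'\circ\phi=F$, so $\phi$ intertwines the
generators of the joint flows $\Theta$ and $\Theta'$. The fiber over
$z\in U\setminus\{0\}$ meets $N$ in a nonempty connected set, which is
parametrized by the annulus $|z|/\delta<|u|<\delta$.

The open sets $\Theta^\tau(N)$ cover $F^{-1}(U)$. They cover each
regular fiber, since it is one orbit. In the singular fiber, the part
which they miss is closed. It is also open, being a union of orbits of
regular points, and it does not contain $m_i$. As the fiber is
connected, this part is empty.

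Next we show that, for every $\tau\in\R^2$,
\begin{equation}\label{eq:equiv}
\phi(\Theta^\tau p)=\Theta'^{\,\tau}\phi(p)\qquad
\text{for all }p\in N\cap\Theta^{-\tau}(N).
\end{equation}
Suppose that $p$ lies on a regular fiber. Since $S_i=S_i'$, the fibers
through $p$ and $\phi(p)$ have the same period lattice, so there is an
$\R^2$-equivariant diffeomorphism between them which sends $p$ to
$\phi(p)$. It agrees with $\phi$ at $p$, and both maps intertwine the
generators. Hence they agree on the connected set in which the fiber
meets $N$, and \eqref{eq:equiv} holds at $p$. Such points are dense in
the open set $N\cap\Theta^{-\tau}(N)$, which proves \eqref{eq:equiv}.

By \eqref{eq:equiv}, the symplectic maps
$\Theta'^{\,\tau}\circ\phi\circ\Theta^{-\tau}$, defined on the sets
$\Theta^\tau(N)$, agree on overlaps. They define a symplectic map
$\Phi\colon F^{-1}(U)\to F'^{-1}(U)$ with $F'\circ\Phi=F$. Exchanging
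the two systems gives its inverse.
\end{proof}

\noindent
\emph{Step 3: Gluing.}
For a smooth function $h$ on an open set $W\subset B$, let $E_h$ be the
time-one flow of $h\circ F$. It is a symplectomorphism of $F^{-1}(W)$
which preserves every fiber, and $E_{h+k}=E_h\circ E_k$.

\begin{claim}\label{cl:aut}
Let $W$ be a simply connected domain of an action chart. Every
symplectomorphism $\psi$ of $F^{-1}(W)$ with $F\circ\psi=F$ is of the
form $E_h$.
\end{claim}

\begin{proof}
The map $\psi$ preserves the momentum map, so it commutes with the torus
action. We first show that $\psi(p)=\rho(F(p))\cdot p$ for a smooth map
$\rho\colon W\to\T^2$. Such a map is unique, because the action is free
on the regular fibers and these are dense. So we may work in the local
model of Proposition~\ref{prop:toric}, where $\psi=(\psi_1,\psi_2)$.

Restrict $\psi$ to the real points $s=(s_1,s_2)$ of $\C^2$. By
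equivariance $\psi_1(s)$ is odd in $s_1$ and even in $s_2$, so
$\psi_1(s)/s_1$ is smooth and even in both variables. By Whitney's
theorem \cite{whitney} (see also \cite{schwarz}), such a function is a
smooth function of $(s_1^2,s_2^2)$. Thus
$\psi_1(s)=\rho_1(\mu_0(s))\,s_1$ with $\rho_1$ smooth, and $|\rho_1|=1$
since $\psi$ preserves $\mu_0$. The same argument gives $\rho_2$. As
every orbit contains a real point, $\rho=(\rho_1,\rho_2)$ is the
required map.

Since $W$ is simply connected, $\rho$ lifts to a smooth map
$\alpha\colon W\to\R^2$. In action-angle coordinates over the regular
values, $\psi(I,\theta)=(I,\theta+\alpha(I))$. As $\psi$ is symplectic,
the form $\alpha_1\DD I_1+\alpha_2\DD I_2$ is closed there, and hence on
$W$. It is therefore equal to $\DD h$ for a smooth function $h$ on $W$,
and $\psi=E_h$.
\end{proof}

A \emph{chain} is a family of open sets $U_n$, indexed by finitely or
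infinitely many consecutive integers, such that
$U_n\cap U_m=\emptyset$ for $|n-m|\ge2$. Its \emph{overlaps} are the
nonempty sets $U_n\cap U_{n+1}$.

\begin{claim}\label{cl:glue}
The union of a chain of good sets is good, provided that each overlap is
a simply connected domain of an action chart.
\end{claim}

\begin{proof}
Let $U$ be the union of the even members and $V$ that of the odd ones.
These unions are disjoint unions, so there are isomorphisms $\phi_U$ and
$\phi_V$ over them. The set $U\cap V$ is the disjoint union of the
overlaps. By Claim~\ref{cl:aut}, $\phi_U=\phi_V\circ E_h$ over
$U\cap V$, for some smooth $h$. Let $\eta_U+\eta_V=1$ be a partition of
unity on $U\cup V$ subordinate to $\{U,V\}$. Extended by zero, $\eta_Vh$
is smooth on $U$ and $\eta_Uh$ is smooth on $V$. The isomorphisms
\[
\phi_U\circ E_{-\eta_Vh}\ \text{ over }U,\qquad
\phi_V\circ E_{\eta_Uh}\ \text{ over }V
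\]
agree over $U\cap V$, so they define an isomorphism over $U\cup V$.
\end{proof}

\noindent
\emph{Conclusion.}
Every open cover of a closed interval of $\R$, bounded or not, is
refined by a chain of open intervals whose overlaps avoid a given finite
set. To see this, cut the interval at a locally finite set of points
outside the given set, so finely that each closed piece lies in a member
of the cover, and then enlarge the pieces slightly.

For open intervals $X,Y$, write $B(X,Y)=f^{-1}(X\times Y)$. Since
$\Delta$ is convex, this set is empty or contractible.

Fix $x_0\in J(M)$. By Claim~\ref{cl:local}, the compact interval
$\{y\mid(x_0,y)\in\Delta\}$ is covered by a finite chain of open
intervals $Y_n$, with overlaps avoiding the numbers $f^{(2)}(c_i)$, such
that the sets $B(X,Y_n)$ are good for some open interval $X\ni x_0$.
Shrink $X$ so that it contains no $x_i$ other than possibly $x_0$, and
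so that these sets cover the strip $B(X,\R)$; the latter is possible
because $J$ is proper. If $x_0=x_i$, each overlap
$B(X,Y_n\cap Y_{n+1})$ meets $\ell_i$ on at most one side of $c_i$, so
$f$ or $\sh_i^{\epsilon_i}\circ f$ is an action chart on it. Otherwise
$f$ is an action chart on the whole strip. By Claim~\ref{cl:glue}, the
strip $B(X,\R)$ is good.

Finally, cover the closed interval $J(M)$ by a chain of open intervals
$X_n$, with overlaps avoiding the numbers $x_i$, such that the strips
$B(X_n,\R)$ are good. The map $f$ is an action chart on each overlap of
these strips. By Claim~\ref{cl:glue} again, $B$ is good, and
Theorem~\ref{thm:main} is proved. \qed

\end{document}
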